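# A short proof that noncrossing covering paths save a linear number of segments

Claude

*Autonomous unpublished manuscript*

## Abstract

Dumitrescu, Gerbner, Keszegh and Tóth proved that any $n$ points in the plane can be covered by a noncrossing polygonal path with at most $(1-\varepsilon)n$ segments, for an absolute constant $\varepsilon>0$. We give a short, self-contained proof with $\varepsilon=1/7$, matching the best previously known constant. The proof is a four-step argument about left and right turns among eight points, and it needs no general position assumption. A short additional argument improves the bound to $\lceil(5n-4)/6\rceil$.

## 1. Introduction

A *covering path* for a finite planar set is a polygonal path that contains every point of the set. Its vertices may be anywhere in the plane. It is *noncrossing* if it does not intersect itself. Joining $n$ points from left to right gives a noncrossing covering path with $n-1$ segments, and Morić conjectured that some sets require $(1-o(1))n$ segments.

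**Previous results.** Dumitrescu, Gerbner, Keszegh and Tóth [3, Theorem 2] refuted this conjecture. They proved that
$$\left\lceil\left(1-\tfrac1{601080391}\right)n\right\rceil-1$$
segments always suffice, and that such a path can be found in $O(n\log n)$ time. This is the theorem we reprove. They also gave sets that require at least $(5n-4)/9$ segments.

Their upper bound uses the Erdős–Szekeres theorem to find a cap or cup of 18 points, and routes the remaining points through a convex decomposition. Biniaz [2] refined this approach, using caps and cups of five points, and obtained $\lceil 21n/22\rceil-1$.

To our knowledge, the best previous bound, $\lceil 6n/7\rceil$, and the simplest previous proof are both due to Akitaya et al. [1]. Their proof distinguishes cases by the convex hull of five points, and then by where various rays meet, leading to fifteen illustrated configurations. It assumes that the points handled in each step have no collinear triple, and refers to a separate argument in [2] for collinearities.

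**What is new.** Our main contribution is a short proof of the following statement.

**Theorem 1.** *Every set of $n\ge1$ points in the plane has a noncrossing covering path with at most*
$$n-1-\lfloor (n-1)/7\rfloor=\lceil 6(n-1)/7\rceil$$
*segments. It can be computed in $O(n\log n)$ time.*

The bound of [3] equals $n-1-\lfloor n/601080391\rfloor$, so Theorem 1 implies it for every $n$. It also implies the bound of [1].

The proof uses one geometric operation, one noncrossing criterion and four steps without nested cases. Each of the first three steps either saves a segment or determines the turns needed for the next step. The fourth always succeeds. Collinear points need no separate treatment, and no external theorem is used.

The same construction also gives a new bound.

**Theorem 2.** *For $n\ge2$, the bound in Theorem 1 can be replaced by*
$$n-1-\lfloor (n-2)/6\rfloor=\lceil(5n-4)/6\rceil,$$
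*with the same running time.*

Working in vertical slabs, and saving a segment by extending two edges of a cap or cup, are ideas from [3]. Blocks that share their extreme points are used in [2], and reorderings of very small blocks are used in [1]. The new ingredients are the chain of forced turns in Lemma 4 and the gluing argument in Section 4.

## 2. Shortcuts

We may assume that the points have distinct $x$-coordinates. To arrange this, sort them lexicographically and apply a shear $(x,y)\mapsto(x+\delta y,y)$. Choose $\delta>0$ so that $\delta$ times the height of the set is less than every positive gap between consecutive $x$-coordinates. This takes $O(n\log n)$ time, and the shear is undone at the end.

Write $a<b$ if $a$ is to the left of $b$. The *slab* of a segment is the closed vertical strip that it spans. For $a<b<c$, let $[abc]$ be $+1$, $0$ or $-1$ according as the path $abc$ turns left, goes straight or turns right. Thus $[abc]=+1$ is equivalent to each of the following: $c$ is above the line $ab$; $b$ is below the line $ac$; $a$ is above the line $bc$.

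Call a quadruple $a<b<c<d$ *convex* if $[abc]\,[bcd]\ge0$. In that case the lines $ab$ and $cd$ have a common point $w$ in the slab of $bc$. Indeed, the height of the first line minus that of the second has sign $[bcd]$ at $b$ and sign $-[abc]$ at $c$.

The **shortcut** replaces the three-segment path $abcd$ by the two-segment path $awd$, which still covers all four points. Only the part in the slab of $bc$ changes. The new part lies in the triangle $bwc$. It therefore lies vertically between the edge $bc$ and the line $cd$, and also between the edge $bc$ and the line $ab$.

Now take eight points, named $0<1<\dots<7$. A *route* is a polygonal path from $0$ to $7$ whose vertices are these eight points in some order. Its leftward edges are *back edges*, and its maximal rightward subpaths are *runs*. A route is **layered** if:

- the slabs of its back edges are pairwise disjoint; and
- within the slab of each back edge, the run entering that edge lies strictly on one side of it and the run leaving it lies strictly on the other, apart from their shared endpoints with the edge.

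So each back edge is the middle stroke of a Z or of its mirror image. By linearity, it suffices to check the second condition at the $x$-coordinates of the vertices.

**Lemma 3.** *Let $abcd$ be a convex quadruple of consecutive vertices on a run of a layered route. Suppose that every back edge whose slab meets the slab of $bc$ starts at $d$ or ends at $a$. Then the shortcut produces a noncrossing path.*

*Proof.* The slabs of the back edges are disjoint. Hence a vertical line in one of them meets only the back edge and its two adjacent runs, and any other vertical line meets the route at most once. This remains true after the shortcut. It therefore suffices to show that the modified run stays on its side of each adjacent back edge.

Suppose a back edge starts at $d$, with the run below it, say. To the left of $d$, within the slab of this back edge, both the line $cd$ and the edge $bc$ lie strictly below it. So does the new part, which lies between them. A back edge ending at $a$ is handled symmetrically. ∎

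## 3. Eight points, six segments

**Lemma 4.** *Any eight points $0<1<\dots<7$ have a noncrossing covering path from $0$ to $7$ with six segments, whose inner vertices lie in the slab of the segment $16$.*

*Proof.* A route has seven edges, so one application of Lemma 3 suffices. The new vertex $w$ lies in the slab of two inner vertices, hence in the slab of $16$.

Suppose that Lemma 3 never applies. Then every quadruple positioned as in that lemma makes two strictly opposite turns.

**Step 1: no back edge.** The route $01234567$ is layered, so its turns strictly alternate. After a reflection in the $x$-axis if necessary, $1,3,5$ are *valleys* and $2,4,6$ are *peaks*. That is, the point $i$ lies strictly below the segment from $i-1$ to $i+1$ if $i$ is odd, and strictly above it if $i$ is even.

**Step 2: go back by one.** For $1\le i\le5$, swapping $i$ and $i+1$ gives the route
$$\dots,\ i-1,\ i+1,\ i,\ i+2,\ \dots$$
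This route is layered. If $i$ is a peak, the entering edge passes below the peak $i$, and the leaving edge passes above the valley $i+1$. If $i$ is a valley, exchange "above" and "below".

Let $a,b,c,d$ be four consecutive points among $1,\dots,6$. Swapping $c$ and $d$ puts the quadruple $(a-1,a,b,d)$ just before the back edge. Its turns are opposite, so
$$[abd]=-[a-1,a,b]=[abc].$$
Swapping $a$ and $b$ puts $(a,c,d,d+1)$ just after the back edge, and likewise gives $[acd]=[bcd]$. In words:

> $(*)$ For $i=1,2,3$, the peak between $i$ and $i+3$ lies strictly above the segment joining them, and the valley between them lies strictly below it.

In particular, $[124]=-1$ and $[134]=[356]=+1$.

**Step 3: go back by three.** For $i=1,2,3$, consider the route
$$\dots,\ i-1,\ i+1,\ i+3,\ i,\ i+2,\ i+4,\ \dots$$
This route is also layered. Suppose $i$ is a peak, the other case being symmetric. The entering run passes below the peak $i$, and then through the valley $i+1$, which is below the back edge by $(*)$. The leaving run passes through the peak $i+2$, which is above the back edge by $(*)$, and then above the valley $i+3$.

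Each of these three routes forces one more turn, through a quadruple adjacent to its back edge:

| Route | Quadruple | Known turn | Forced turn |
|---|---|---|---|
| $0\,2\,4\,1\,3\,5\,6\,7$ | $1356$ | $[356]=+1$ | $[135]=-1$ |
| $0\,1\,3\,5\,2\,4\,6\,7$ | $0135$ | $[135]=-1$ | $[013]=+1$ |
| $0\,1\,2\,4\,6\,3\,5\,7$ | $1246$ | $[124]=-1$ | $[246]=+1$ |

**Step 4: go back twice.** Consider the route
$$0\ 1\ 3\ 4\ 2\ 6\ 5\ 7 .$$
Its back edges $42$ and $65$ have disjoint slabs, and it is layered:

- At $42$, the entering run passes below the peak $2$ and through the valley $3$, which is below $24$. The leaving edge $26$ passes above $4$, because $[246]=+1$.
- At $65$, the entering edge $26$ lies above the segment $46$, so it passes above the valley $5$. The leaving edge $57$ passes below the peak $6$.

The quadruple $0134$ is convex, since $[013]=[134]=+1$. The only back edge whose slab meets the slab of $13$ is $42$, which starts at $4$. Thus Lemma 3 applies, a contradiction. ∎

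**Proof of Theorem 1.** Let the points be $p_0<\dots<p_{n-1}$, and start with the path that visits them in this order. For each $j$ with $0\le j<\lfloor(n-1)/7\rfloor$, replace the seven edges from $p_{7j}$ to $p_{7j+7}$ by the six segments of Lemma 4.

Apart from its endpoints, each replacement lies strictly between the vertical lines through those endpoints. Hence the whole path is noncrossing, and it has $n-1-\lfloor(n-1)/7\rfloor$ segments.

Each replacement is found in constant time: test the quadruples of Steps 1–4 in order, and shortcut the first convex one in its route. The total time is therefore $O(n\log n)$. ∎

This completes the proof of the theorem of Dumitrescu, Gerbner, Keszegh and Tóth.

## 4. From 6/7 to 5/6

To prove Theorem 2, we let consecutive blocks share a segment instead of a point.

Fix the order of the tests once and for all. The first convex quadruple then determines a route and a six-segment path $Q$. Let $s$ be the second point of this route and $z$ its penultimate point. The routes above have three properties.

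**(A)** We have $s\in\{1,2\}$ and $z\in\{5,6\}$. The first segment of $Q$ contains $s$, and the last contains $z$. This holds because a shortcut can extend the first or last edge but never removes it.

**(B)** For fixed $0,\dots,6$, the point $z$ depends on $7$ only through $[567]$. Indeed, the only tested quadruples containing $7$ are $4567$ and $3567$.

**(C)** If $s=2$, then $Q$ remains noncrossing when $0$ is replaced by any point $0'<1$ with $[0'12]=[012]$. Indeed, the route is $02134567$ or $02413567$, and the quadruple is $1345$ or $1356$, respectively. Neither quadruple contains $0$. The only layering condition involving $0$ is the side on which the edge $02$ passes $1$.

**Proof of Theorem 2.** Let the points be $p_0<\dots<p_{n-1}$, and put $K=\lfloor(n-2)/6\rfloor$. For $k=0,\dots,K$ and each input point $t>p_{6k}$, we construct a path $P_k(t)$ and a point $z_k(t)\in\{p_0,\dots,p_{6k}\}$ with the following properties.

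1. The path $P_k(t)$ is noncrossing, has $5k+1$ segments, covers $p_0,\dots,p_{6k}$ and ends at $t$. No other vertex is to the right of $p_{6k}$, and the last segment contains $z_k(t)$.
2. If $t<t'$, then $[z_k(t),t,t']=[z_k(t'),t,t']$.

For $k=0$, take the segment $p_0t$ and set $z_0(t)=p_0$.

To pass from $k$ to $k+1$, rename $p_{6k+1},\dots,p_{6k+6}$ as $1,\dots,6$, and put $0=z_k(1)$. Given $t>6$, put $7=t$, obtain $Q,s,z$ as above, and set $z_{k+1}(t)=z$. If $s=2$, replace the starting point of $Q$ by $z_k(2)$. This keeps $Q$ noncrossing, by (C) and property 2.

In either case, $Q$ now begins with a segment from $z_k(s)$ through $s$, while $P_k(s)$ ends with a segment through $z_k(s)$ to $s$. Merge these two overlapping segments into one, and call the resulting path $P_{k+1}(t)$. It has
$$(5k+1)+6-1=5(k+1)+1$$
segments. Take a vertical line strictly between $p_{6k}$ and $p_{6k+1}$. The new path crosses it once, agrees with $P_k(s)$ on its left, and agrees with $Q$ on its right. Hence the new path is noncrossing, and property 1 follows from Lemma 4 and (A).

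Property 2 is trivial if $z_{k+1}(t)=z_{k+1}(t')$. Otherwise these two points are $5$ and $6$ in some order, and (B) gives $[5,6,t]\ne[5,6,t']$. The line $56$ therefore meets the line $tt'$ in a single point, which lies on the segment $tt'$ and hence to the right of $6$. So $5$ and $6$ are strictly on the same side of the line $tt'$. This proves property 2 and completes the induction.

Finally, take $P_K(p_{6K+1})$ and append the remaining $n-2-6K$ points from left to right. The result is a noncrossing covering path with
$$5K+1+(n-2-6K)=n-1-K$$
segments.

At stage $k$, the algorithm needs only the targets $t=p_{6k+1}$ and, if $k<K$, $t=p_{6k+2}$. For each it stores the latest piece $Q$ and a pointer to the preceding path. The construction therefore takes $O(n)$ time after sorting. ∎
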